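\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\omin}{\omega^{\mathrm{in}}}
\newcommand{\omout}{\omega^{\mathrm{out}}}

\title{\bf A Short Proof of Continuum Percolation\\ for the Quermass Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}
The Quermass model is a Gibbsian union of random discs whose energy combines area, perimeter and Euler--Poincar\'e characteristic. Coupier and Dereudre proved that it percolates at high activity, whatever the three coefficients, when the radii are bounded and bounded away from zero. We give a short and self-contained proof of their theorem. It rests on the fact that, at high activity, almost all the discs can be deleted without changing the union. The energy is then negligible compared with the cost of an empty square, and a Peierls argument applies. The proof ignores the signs of the coefficients, does not use stationarity, and extends to arbitrarily small radii.

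\vspace{5mm}
\noindent
KEY-WORDS: Gibbs point process, germ-grain model, Quermass interaction, continuum percolation, Peierls argument.

\section{Introduction}

A \textit{germ-grain model} is a union of random sets, the \textit{grains}, placed at the points of a point process, the \textit{germs}. It \textit{percolates} when this union has an unbounded connected component. For the \textit{Boolean model}, in which independent discs are placed at the points of a Poisson process, percolation at high intensity is classical \cite{Hall,MR}. One cuts the plane into squares so small that each is covered as soon as it contains a germ, and observes that empty squares are too rare to form long circuits.

The \textit{Quermass model} of Kendall, van Lieshout and Baddeley \cite{KVB} is the Gibbs modification of the Boolean model with formal Hamiltonian
$$
H=\theta_1\A+\theta_2\LL+\theta_3\chi ,
$$
where $\A$, $\LL$ and $\chi$ are the area, the perimeter and the Euler--Poincar\'e characteristic of the union. Dereudre \cite{Der09} constructed it in infinite volume.

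Percolation for a Gibbs process is usually deduced from a bound on the energy needed to insert one point, either by stochastic comparison \cite{CCK,GH} or by a contour argument \cite{Stucki}. When $\theta_3\neq0$ this energy is unbounded, since one disc may create or fill arbitrarily many holes. Coupier and Dereudre \cite{CD} nevertheless proved percolation at high activity for all $\theta_1,\theta_2,\theta_3$. They show that between two distinct components there is always some room to insert a disc at a bounded cost. This takes two separate geometrical constructions, one for each sign of $\theta_3$, followed by a renormalization and the domination theorem of \cite{LSS}. We know of no other proof. The more recent contour analysis of Dereudre and Renaud-Chan \cite{DRC1,DRC2} concerns the liquid-gas transition and restricts the coefficients.\\

We give a new proof of the theorem of \cite{CD} (Theorem \ref{main}), in which the energy of an inserted disc is never estimated. We return instead to the argument for the Boolean model. The energy depends only on the union, and is at most proportional to the number of discs needed to draw it. At activity $z$, only $o(z)$ of the discs centered in a given square are needed, even in the sense of exponential moments. Hence the energy cannot compensate for the Poisson cost $e^{-z}$ of an empty unit square. This reasoning is easy to carry out in a finite volume with no boundary condition. That case is sufficient, because when all components are bounded, those near the origin do not touch the ones which reach the outside of a large box.

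Several ingredients are borrowed. The linear bound on the number of holes is due to \cite{KVB}; we reprove it with the power function, in the spirit of M\o ller and Helisov\'a \cite{MH}. Lemma \ref{markov} is a spatial Markov property of the kind found in \cite{MH}. Bounding an exponential moment by a fractional power of itself is a known device for lattice systems of unbounded spins; see for instance \cite{KKP}. Squares covered by a single grain also underlie the saturation property of \cite{DRC1,DRC2}. Our contribution is the estimate on the number of needed discs (Lemma \ref{few}) and its combination with these tools.\\

Section \ref{model} recalls the model and Section \ref{results} states the results. Theorem \ref{main} is proved in Section \ref{proofmain}. The short Section \ref{small} removes the lower bound on the radii.

\section{Quermass Model}
\label{model}

\subsection{Notations}

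Fix $0\le R_0\le R_1<\infty$ and set $\E=\R^2\times[R_0,R_1]$. A point $(x,R)$ of $\E$ is identified with the closed disc $\bar B(x,R)$, the grain with germ $x$. For $\La\subset\R^2$ and $\om\subset\E$, we write $\E_\La=\La\times[R_0,R_1]$ and $\om_\La=\om\cap\E_\La$. The set $\om$ is a \textit{configuration} if $\om_\La$ is finite for all bounded $\La$, and $\bar\om$ then denotes the union of its grains. The space of configurations carries the $\sigma$-algebra generated by the counting variables. Minkowski addition is written $\oplus$, and $\mu(f)$ is the integral of $f$ with respect to $\mu$.

\subsection{Quermass interaction}

Given $\theta_1,\theta_2,\theta_3\in\R$, a finite configuration has energy
$$
H(\om)=\theta_1\A(\bar\om)+\theta_2\LL(\bar\om)+\theta_3\chi(\bar\om).
$$
Here $\chi(\bar\om)$ is the number of connected components of $\bar\om$ minus the number of its \textit{holes}, that is, of the bounded components of its complement. For any configuration $\om$ and any bounded $\La$, put
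\begin{equation}
\label{local}
H_\La(\om)=H(\om_\Delta)-H(\om_{\Delta\setminus\La}),
\end{equation}
with $\Delta$ bounded and containing $\La\oplus\bar B(0,2R_1)$. The choice of $\Delta$ is irrelevant, because $\A$, $\LL$ and $\chi$ are additive.

\subsection{The Gibbs property}

Let $Q$ be a probability measure on $[R_0,R_1]$, let $\lambda$ be the Lebesgue measure on $\R^2$, and set $\nu=\lambda\otimes Q$. Fix an activity $z>0$. For a bounded Borel set $G\subset\E$, we denote by $\pi_G$ the law of the Poisson process on $G$ with intensity $z\nu$, and we shorten $\pi_{\E_\La}$ to $\pi_\La$.

\begin{definition}
\label{gibbs}
A Quermass process is a probability measure $P$ on configurations such that, for every bounded Borel set $\La\subset\R^2$ of positive area, the conditional law of $\om_\La$ given $\om_{\La^c}=\zeta$ is
$$
\frac1{Z_\La(\zeta)}\,e^{-H_\La(\om'\cup\zeta)}\,\pi_\La(d\om'),
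$$
where $Z_\La(\zeta)$ is the normalizing constant.
\end{definition}

In \cite{CD}, $P$ is also required to be stationary; we shall not need this. We also use the \textit{free measure} on a bounded Borel set $G\subset\E$,
$$
\mu_G(d\om)=\frac{e^{-H(\om)}}{\pi_G(e^{-H})}\,\pi_G(d\om).
$$
All the normalizing constants are finite, by Lemma \ref{linear} below.

\section{Results}
\label{results}

\subsection{Percolation occurs}

A configuration $\om$ \textit{percolates} if $\bar\om$ has an unbounded connected component.

\begin{theorem}[Coupier and Dereudre \cite{CD}]
\label{main}
Assume $R_0>0$ and let $\theta_1,\theta_2,\theta_3$ be arbitrary real numbers. There is $z^*>0$ such that every Quermass process with these coefficients and with activity $z>z^*$ percolates almost surely.
\end{theorem}

The value of $z^*$ given by our proof depends on $R_0,R_1,\theta_1,\theta_2,\theta_3$, but not on $Q$.

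\subsection{Percolation when $R_0=0$}

The same proof, slightly modified, covers radii which are not bounded away from zero.

\begin{proposition}
\label{smallradii}
The conclusion of Theorem \ref{main} holds when $R_0=0$ and $Q(\{0\})=0$, with $z^*$ now depending on $Q$.
\end{proposition}

\section{Proof of Theorem \ref{main}}
\label{proofmain}

\subsection{General scheme}
\label{scheme}

A dilation of the plane only multiplies $z$, $\theta_1$, $\theta_2$ and the radii by positive constants, so we assume $R_0\ge2$. A \textit{cell} is a square $i+[0,1)^2$ with $i\in\Z^2$. It is \textit{occupied} if it contains a germ, and \textit{empty} otherwise. The closure of an occupied cell lies in $\bar\om$. A \textit{block} $S$ is a nonempty finite union of cells, not necessarily connected, and $|S|$ is the number of its cells.

The theorem follows from two lemmas. The first one, proved in Section \ref{sectionvacancy}, says that empty cells are rare under all free measures.

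\begin{lemma}[The Vacancy Lemma]
\label{vacancy}
There is $z_0$ such that, for all $z>z_0$, all bounded Borel sets $G\subset\E$ and all blocks $S$ with $\E_S\subset G$,
$$
\mu_G(\om_S=\emptyset)\le e^{-z|S|/2}.
$$
\end{lemma}

The second one finds a free measure inside any Quermass process $P$. Let $\La=[-L,L]^2$. Denote by $\omout$ the set of grains of $\om$ whose component in $\bar\om$ contains a grain of $\om_{\La^c}$, and put $\omin=\om\setminus\omout$. Let $G_\La$ be the set of discs of $\E_\La$ which meet no grain of $\omout$.

\begin{lemma}
\label{markov}
Under $P$, the conditional law of $\omin$ given $\omout$ is $\mu_{G_\La}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z>z^*=\max(z_0,2\log 8)$ and let $F$ be the event that $\om$ does not percolate. Fix a block $S$. The event $\{\E_S\subset G_\La\}$ is determined by $\omout$, so the two lemmas give
$$
P(\om_S=\emptyset,\ \E_S\subset G_\La)\le P(\omin_S=\emptyset,\ \E_S\subset G_\La)\le e^{-z|S|/2}.
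$$
Only finitely many components of $\bar\om$ meet $S\oplus\bar B(0,R_1)$, and on $F$ they are bounded. Once $\La$ contains $S$ and these components, we have $\E_S\subset G_\La$. Letting $L\to\infty$, Fatou's lemma yields
\begin{equation}
\label{peierls}
P(F\cap\{\om_S=\emptyset\})\le e^{-z|S|/2}.
\end{equation}

The rest is the usual Peierls count. A \textit{circuit} is a cyclic sequence of distinct cells, each sharing a side or a corner with the next. Recall that a finite set $C$ of cells, connected through sides, is surrounded by a circuit of cells which are not in $C$ and share a side with a cell of $C$ (see \cite{Kesten}, Chapter 2). Take for $C$ the cells of $[-n,n)^2$, together with those joined to them, through sides, by a path of occupied cells. On $F$ this set is finite, so it is surrounded by a circuit of empty cells, of length at least $n$. At most $k8^k$ circuits of length $k$ surround the origin. Hence, by (\ref{peierls}),
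$$
P(F)\le\sum_{k\ge n}k\,8^k e^{-zk/2},
$$
which tends to $0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{markov}]
Condition on $\om_{\La^c}=\zeta$. Call a finite set $\xi\subset\E_\La$ \textit{attached} if each of its grains is connected to $\bar\zeta$ within $\bar\xi$, and let $G(\xi)$ be the set of discs of $\E_\La$ disjoint from $\bar\xi\cup\bar\zeta$. There is exactly one way to split $\om_\La$ into an attached part $\xi$ and a part $\eta\subset G(\xi)$, namely $\xi=\omout_\La$ and $\eta=\omin$. Energies of disjoint sets add, so for such a pair
$$
H_\La(\eta\cup\xi\cup\zeta)=H(\eta)+H_\La(\xi\cup\zeta).
$$
Expanding the Poisson law according to the number of points gives, for $g\ge0$,
$$
\int\sum_{\xi\subset\om}g(\xi,\om\setminus\xi)\,\pi_\La(d\om)=e^{z\lambda(\La)}\iint g(\xi,\eta)\,\pi_\La(d\xi)\,\pi_\La(d\eta).
$$
By Definition \ref{gibbs}, the conditional law of $(\omout_\La,\omin)$ is therefore proportional to
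$$
\ind_{\{\xi\text{ attached}\}}\,e^{-H_\La(\xi\cup\zeta)}\,\pi_\La(d\xi)\ \times\ \ind_{\{\eta\subset G(\xi)\}}\,e^{-H(\eta)}\,\pi_\La(d\eta).
$$
For fixed $\xi$, the second factor is a multiple of $\mu_{G(\xi)}(d\eta)$.
\end{proof}

\subsection{Proof of the Vacancy Lemma}
\label{sectionvacancy}

For a finite configuration $\om$, let
$$
N(\om)=\min\{\#\eta:\ \eta\subset\om,\ \bar\eta=\bar\om\}
$$
be the number of grains needed to draw $\bar\om$. Geometry enters through the next two statements, both proved in Section \ref{geometry}.

\begin{lemma}
\label{linear}
There is $K>0$, depending only on $R_1,\theta_1,\theta_2,\theta_3$, such that $|H(\om)|\le K\,\#\om$ for every finite configuration $\om$.
\end{lemma}

\begin{lemma}
\label{few}
For all $s,\eps>0$ there is $z_0=z_0(s,\eps,R_1)$ such that, for all $z>z_0$, all cells $c$ and all bounded Borel sets $G\subset\E$,
$$
\pi_G\big(e^{sN(\om_c)}\big)\le e^{\eps z}.
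$$
\end{lemma}

For a block $S$, put $N_S(\om)=\sum_{c\subset S}N(\om_c)$, the sum being over the cells of $S$. The union of the grains of $\om_S$ can be drawn with $N_S(\om)$ of them, and $H$ depends only on the union. So $|H(\om_S)|\le KN_S(\om)$ by Lemma \ref{linear}. Let $S^+$ be the union of the cells meeting $S\oplus\bar B(0,2R_1)$; then $|S^+|\le D|S|$ with $D=(4R_1+3)^2$. Taking $\Delta=S^+$ in (\ref{local}) and setting $a=2K$, we get
\begin{equation}
\label{energybound}
|H_S(\om'_S\cup\om_{S^c})|\le aN_S(\om')+aN_{S^+}(\om)
\end{equation}
for all configurations $\om$ and $\om'$.

Set $t=4aD$ and $M=e^{z/6}$. Distinct cells are independent under $\pi_G$. Thus Lemma \ref{few} provides $z_0$ such that, for $z>z_0$, all $G$ and all blocks $S$,
\begin{equation}
\label{poisson}
\pi_G\big(e^{(t+a)N_S}\big)\le M^{|S|}.
\end{equation}
Fix such $z$ and $G$. Let $S$ be any block, with or without $\E_S\subset G$, and let $f\ge0$ be a function of $\om_S$. Under $\mu_G$ and given $\om_{S^c}$, the density of $\om_S$ with respect to its Poisson law is proportional to $e^{-H_S}$. Applying (\ref{energybound}) to this density and to its normalization, we obtain
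\begin{equation}
\label{conditional}
\mu_G(f\,|\,\om_{S^c})\le e^{2aN_{S^+}(\om)}\,\frac{\pi_G(fe^{aN_S})}{\pi_G(e^{-aN_S})}\le e^{2aN_{S^+}(\om)}\,M^{|S|}\,\pi_G(fe^{aN_S}).
\end{equation}
The last step uses Jensen's inequality $1/\pi_G(e^{-aN_S})\le\pi_G(e^{aN_S})$ and (\ref{poisson}).

To integrate (\ref{conditional}), introduce the following supremum over all blocks:
$$
\Gamma=\sup_{S}\ \mu_G\big(e^{tN_S}\big)^{1/|S|}.
$$
We have $1\le\Gamma\le\mu_G(e^{t\#\om})<\infty$, by Lemma \ref{linear} and because $G$ is bounded. This finiteness is our reason for working with free measures. By Jensen's inequality again,
$$
\mu_G\big(e^{2aN_{S^+}}\big)\le\mu_G\big(e^{tN_{S^+}}\big)^{1/(2D)}\le\Gamma^{|S^+|/(2D)}\le\Gamma^{|S|/2},
$$
and (\ref{conditional}) becomes
\begin{equation}
\label{key}
\mu_G(f)\le\big(M\sqrt\Gamma\big)^{|S|}\,\pi_G(fe^{aN_S}).
\end{equation}

We use (\ref{key}) twice. With $f=e^{tN_S}$ and (\ref{poisson}), it gives $\Gamma\le M^2\sqrt\Gamma$, that is $\sqrt\Gamma\le M^2$. With $f=\ind_{\{\om_S=\emptyset\}}$ and $\E_S\subset G$, it then gives
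$$
\mu_G(\om_S=\emptyset)\le M^{3|S|}e^{-z|S|}=e^{-z|S|/2}.
$$
The Vacancy Lemma is proved.\qed

\subsection{Proofs of geometrical lemmas}
\label{geometry}

\begin{proof}[Proof of Lemma \ref{linear}]
A union of $n\ge1$ grains has area at most $\pi R_1^2n$, perimeter at most $2\pi R_1n$ and at most $n$ components. It suffices to show that it has at most $2n$ holes.

The function $\varphi(y)=\min_{(x,R)\in\om}(|y-x|^2-R^2)$ is positive exactly outside $\bar\om$. It vanishes on the boundary of a hole $T$, so it attains its maximum over $T$ at some point $p\in T$. Call a germ \textit{active} at $p$ if its grain achieves the minimum defining $\varphi(p)$. The active germs do not lie on a line, for otherwise a small move of $p$, perpendicular to that line and away from it, would increase $\varphi$. So we may associate with $T$ a nondegenerate triangle whose vertices are active at $p$.

Let $p\ne p'$ come from two holes. If $x$ is active at $p$ and $x'$ at $p'$, with radii $R$ and $R'$, then
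$$
|p-x|^2-R^2\le|p-x'|^2-R'^2\quad\text{and}\quad|p'-x'|^2-R'^2\le|p'-x|^2-R^2 .
$$
Adding these gives $(p-p')\cdot x\ge(p-p')\cdot x'$. The two triangles thus lie on opposite sides of a line, and their interiors are disjoint. The angles of each triangle sum to $\pi$, while the angles at each germ sum to at most $2\pi$. So there are at most $2n$ holes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{few}]
Only the grains of $\om_c$ are considered here. Call a grain $(x,R)$ \textit{exposed} if some point $y$ of its boundary is interior to no grain. The exposed grains cover $\bar\om_c$. Indeed, on any half-line issued from the center $o$ of $c$, the last point $y$ of $\bar\om_c$ belongs to an exposed grain, and this grain contains $o$, hence the segment $[o,y]$. So $N(\om_c)$ is at most the number of exposed grains. We show that they are confined to a small part of $\E_c$.

Let $m$ be a positive integer and $\delta=1/m$. The grid $\delta\Z^3$ cuts $\E_c\subset\R^3$ into finitely many half-open \textit{boxes}. A \textit{row} consists of $m$ boxes which differ by translations along the first basis vector $e_1$. The boxes of a row have the same $\nu$-measure.

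Say that $(x,R)$ is exposed \textit{to the east} if $y$ can be chosen with $(y-x)\cdot e_1\ge R/\sqrt2$. In that case, let $(x',R')$ be a grain in the same row with $u=(x'-x)\cdot e_1\ge0$. Since $u\le1$ and $R\ge2$, we have $3u/4\le(\sqrt2-1)R$, whence
$$
|y-x-ue_1|^2\le R^2-\sqrt2\,Ru+u^2\le(R-u/2)^2 .
$$
As $y$ is not interior to $\bar B(x',R')$, it follows that
$$
R-\delta\le R'\le|y-x'|\le R-u/2+\delta ,
$$
so $u\le4\delta$. The grains exposed to the east therefore occupy at most five boxes in each row, and these boxes have total measure at most $5\delta$. The same holds for the three other cardinal directions, and each exposed grain is exposed to one of the four.

Let $\W$ be the family of all unions of boxes with $\nu$-measure at most $20\delta$. We have shown that $N(\om_c)\le\#(\om\cap W)$ for some $W\in\W$. Under $\pi_G$, each $\#(\om\cap W)$ is a Poisson variable with mean at most $20\delta z$. Hence
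$$
\pi_G\big(e^{sN(\om_c)}\big)\le\sum_{W\in\W}\pi_G\big(e^{s\#(\om\cap W)}\big)\le\#\W\,\exp(20\delta e^sz).
$$
Choose $m$ with $20\delta e^s\le\eps/2$. Since $\#\W$ is bounded in terms of $m$ and $R_1$, it is at most $e^{\eps z/2}$ for large $z$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Proof of Proposition \ref{smallradii}}
\label{small}

After a dilation we may assume $q=Q([2,R_1])>0$. The hypothesis $R_0\ge2$ was used only in Lemma \ref{few} and to cover occupied cells.

Lemma \ref{few} remains true, with $z_0$ depending on $Q$. To see this, choose an integer $n$ with $e^sQ([0,2/n))\le\eps/2$ and cut $c$ into $n^2$ squares of side $1/n$. Split $\om_c$ into the set $\om^0$ of grains with radius less than $2/n$, and the sets $\om^1,\dots,\om^{n^2}$ of the other grains centered in each square. These sets are independent under $\pi_G$, and
$$
N(\om_c)\le\#\om^0+\sum_{j=1}^{n^2}N(\om^j).
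$$
We have $\pi_G(e^{s\#\om^0})\le e^{\eps z/2}$. After a dilation by $n$, each $\om^j$ with $j\ge1$ falls under Lemma \ref{few} with activity $z/n^2$, since the proof of that lemma only needs the mass of $Q$ to be at most $1$. So $\pi_G(e^{sN(\om^j)})\le e^{\eps z/(2n^2)}$ for large $z$, and the product of these bounds is $e^{\eps z}$.

Now call a cell occupied only if it contains a germ with radius at least $2$, and let $V_S$ be the event that no cell of $S$ is occupied. Run Section \ref{sectionvacancy} with $M=e^{qz/16}$. The bounds (\ref{poisson}), (\ref{key}) and $\sqrt\Gamma\le M^2$ hold as before. If $\E_S\subset G$, the Cauchy--Schwarz inequality and (\ref{poisson}) give $\pi_G(\ind_{V_S}e^{aN_S})\le e^{-qz|S|/2}M^{|S|}$, so that
$$
\mu_G(V_S)\le M^{4|S|}e^{-qz|S|/2}=e^{-qz|S|/4}.
$$
The argument of Section \ref{scheme} applies with $V_S$ in place of $\{\om_S=\emptyset\}$, provided also that $qz>4\log8$.\qed

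\end{document}
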